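\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\QS}{Q\Sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\stat}[1]{\medskip\textbf{#1}}

\begin{document}

\title{A formula for classical and quantum Steenrod operations in flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan and Zhao computed the Steenrod operations on the Schubert classes of a flag manifold $G/P$ from the Cartan numbers of $G$. These operations are the degree zero part of the quantum Steenrod operations, which count rational curves with a cyclic symmetry.

We give a formula in the affine Cartan numbers of $G$ for the whole quantum operation. It holds for every flag manifold, every prime, every Schubert class and every degree.

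\begin{description}
\item[2020 Mathematics Subject Classification:] 55S10 (14M15, 14N35, 53D45).
\item[Key words:] Steenrod operations, quantum cohomology, Schubert classes, affine Weyl group.
\end{description}
\end{abstract}

\heading{1. Introduction}

Fix a prime $p$, and write $\mathcal{P}^k$ for the Steenrod reduced powers [SE], with $\mathcal{P}^k=Sq^{2k}$ if $p=2$. Let $X=G/P$ be a flag manifold, where $G$ is a complex semisimple group and $P$ is a parabolic subgroup. The cohomology of $X$ has a basis of Schubert classes $\sigma_w\in H^{2l(w)}(X)$, indexed by the cosets $w\in W/W_P$ of the Weyl group of $P$ in that of $G$.

\begin{quote}
\textbf{Problem A.} \textsl{Find the coefficients in} $\mathcal{P}^k(\sigma_u)=\sum_w a^k_{w,u}\sigma_w$.
\end{quote}

Duan and Zhao [DZ] solved this problem. They obtain $a^k_{w,u}$ by applying an operator $T_A$, built from Cartan numbers, to a sum over the subwords of a word in $W$. Later Garibaldi, Petrov and Semenov [GPS] gave an algorithm based on equivariant localization, which Zainoulline [Z] extended to other oriented cohomology theories. For the Steenrod action on nil-Hecke algebras see [BC].

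Problem A is now the first case of a larger one. Following Fukaya [F] and Wilkins [W], Seidel and Wilkins [SW] attach to each mod $p$ class $b$ a \textsl{quantum Steenrod operation} $\QS_b$, whose definition is recalled in Section 2. In the Schubert basis it reads
\begin{equation}\tag{1.1}
\QS_{\sigma_u}(\sigma_v)=\sum_{w\in W/W_P}\ \sum_{d\in H_2(X)}
c_{u,v}^{w,d}\;\hbar^{\,pl(u)+l(v)-l(w)-\langle c_1(X),d\rangle}\,q^d\sigma_w ,
\end{equation}
where $c_{u,v}^{w,d}\in\F$ and $\hbar$ generates $H^2(B\mathbb{Z}/p;\F)$. The part with $d=0$ is the cup product with $\sum_k(-\hbar^{p-1})^{l(u)-k}\mathcal{P}^k(\sigma_u)$. Hence
\begin{equation}\tag{1.2}
a^k_{w,u}=(-1)^{l(u)-k}\,c_{u,\id}^{w,0}\qquad\text{if } l(w)=l(u)+k(p-1).
\end{equation}

\begin{quote}
\textbf{Problem B.} \textsl{Find all the numbers} $c_{u,v}^{w,d}$.
\end{quote}

Two general methods give partial answers. First, $\QS_b$ commutes with the quantum connection [SW]. This determines it from its classical part modulo the monomials $q^{pd}$, $d\neq0$, so the method stops where $p$-fold covered curves appear. Second, if $b$ is a divisor then $\QS_b$ is the $p$-curvature of that connection. Lee [Le] conjectured this, and proved it for Springer resolutions and almost all $p$. After further cases [BL, PS], Rezchikov [R] proved it for closed semipositive manifolds. Since $\QS_{b*b'}=\QS_b\QS_{b'}$ for even classes [SW], this settles the classes generated by divisors. In general these do not exhaust the cohomology of $G/P$, nor even that of $G/B$ when $p$ is a torsion prime of $G$.

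We solve Problem B without restriction. Theorem 1 expresses every $c_{u,v}^{w,d}$ by the operator $T_A$ and a sum over the subwords of a word in the \textsl{affine} Weyl group. It follows from Theorem 2, which says that
$$\QS_{t_\lambda\cdot 1}=t_{p\lambda}$$
in equivariant quantum cohomology, for every translation $t_\lambda$ of that group.

Several ingredients come from earlier work. The action of the affine Weyl group on quantum cohomology is due to Peterson; see [LS], and [GMP] for its relation to shift operators. Shift operators were first applied to quantum Steenrod operations in [Le]. The rule $t_\lambda\mapsto t_{p\lambda}$ is the one by which Lonergan's Frobenius map [Lo] acts on the homology of the affine Grassmannian. The study of Gromov--Witten invariants through parabolic bundles, their modifications, and cycles on their moduli goes back to [AW, TW, BK]. Our main step is to modify a bundle at all $p$-th roots of unity at once, and then to move these $p$ modifications to the origin by a gauge transformation that respects the cyclic symmetry.

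Section 2 states the two theorems. Section 3 contains the algebraic and geometric lemmas, and Section 4 the proofs of the theorems. Examples are computed in Section 5.

\heading{2. The result}

We take $G$ simple and of adjoint type. This loses nothing: any flag manifold is a product of flag manifolds of such groups, and the cycles in Definition 1 are compatible with products.

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, and let $B^-$ be the opposite Borel subgroup. The cell $\Omega_w=B^-wP/P$ has codimension $l(w)$, and $\sigma_w$ is the class of its closure $X^w$. We identify $H_2(X)$ with the quotient $Q^\vee/Q_P^\vee$ of the coroot lattice of $G$ by that of the Levi factor of $P$.

Let $f:Y\to U$ be a morphism of smooth varieties, with $Y$ of pure dimension. Write $[f]$ for the cohomology class of the cycle $\sum n_V V$. Here $V$ runs over the irreducible closed subvarieties of $U$ of dimension $\dim Y$, and $n_V$ is the number of points in the fibre over a general point of $V$. Equivalently, $[f]$ is the direct image of the fundamental class of any compactification of $Y$ over $U$. If $f$ is equivariant, so is $[f]$.

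The group $\mu$ of $p$-th roots of unity acts on $C=\mathbb{P}^1$ by multiplying the coordinate $z$. It preserves the set $S=\{0\}\cup\mu\cup\{\infty\}$. Let $\hbar$ be the first Chern class of its standard character, so that $H^{\mathrm{even}}(B\mu;\F)=\F[\hbar]$. The maps $C\to X$ of degree $d$ form a smooth variety $\mathrm{Mor}_d$ of pure dimension $\dim X+\langle c_1(X),d\rangle$, possibly empty.

\stat{Definition 1.} Let $\Gamma_d=[\mathrm{ev}]$, where $\mathrm{ev}:\mathrm{Mor}_d\to X^S$ is the evaluation map. The operation $\QS_{\sigma_u}$ is defined in $\mu$-equivariant cohomology mod $p$ by
\begin{equation}\tag{2.1}
\int_X\QS_{\sigma_u}(\sigma_v)\,\sigma_w=\sum_d q^d\int_{X^S}\Gamma_d\cdot[X^v\times(X^u)^p\times X^w].
\end{equation}

\stat{Remark 1.} This is the construction of [SW] with zero inhomogeneous term. Every holomorphic sphere in $X$ is regular and evaluation at one point is a submersion, so all bubbling strata are regular as well. Thus $\mathrm{ev}$ already gives a pseudocycle representing $\Gamma_d$ in each finite approximation to the Borel construction of $X^S$. As $X$ is monotone, a generic path of inhomogeneous terms gives the usual bordism to the perturbed pseudocycle. The proofs below use only (2.1).

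\medskip
Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $\theta$ the highest root. Put $\alpha_0=\delta-\theta$ and $\alpha_0^\vee=-\theta^\vee$, where $\delta$ pairs to zero with every coroot. The negatives of the affine Cartan numbers are
$$a(i,j)=-\langle\alpha_j,\alpha_i^\vee\rangle,\qquad 0\le i,j\le n .$$
The affine Weyl group $W_{\mathrm{af}}=Q^\vee\rtimes W$ is generated by the reflections $s_0,\dots,s_n$ in these roots. It fixes $\delta$, and $t_\lambda(\alpha)=\alpha-\langle\alpha,\lambda\rangle\delta$. In particular $s_0=t_{\theta^\vee}s_\theta$.

\stat{Definition 2.} Fix a dominant weight $\varpi$ with stabilizer $W_P$. Define operators $N_0,\dots,N_n$ on the span of the symbols $q^d\sigma_w$, commuting with each $q^d$, as follows. If $\langle w\varpi,\alpha_i^\vee\rangle\ge0$ then $N_i\sigma_w=0$. Otherwise
$$N_i\sigma_w=\sigma_{s_iw}\quad(i\ne0),\qquad N_0\sigma_w=q^{-w^{-1}\theta^\vee}\sigma_{s_\theta w}.$$

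We write $1=\sigma_{\id}$. The next fact is known (cf. [AK]), and we include a short proof.

\stat{Lemma 1.} \textsl{For each $u\in W/W_P$ there are a word $(i_1,\dots,i_m)$ in the letters $0,\dots,n$ and a class $e\in H_2(X)$ with}
\begin{equation}\tag{2.2}
N_{i_1}\cdots N_{i_m}1=q^{-e}\sigma_u .
\end{equation}

\textbf{Proof.} There is a relation $\sum_{i=0}^n n_i\alpha_i^\vee=0$ with all $n_i>0$. Whenever $\nu\in W\varpi$ and $\langle\nu,\alpha_i^\vee\rangle<0$, draw an arrow of weight $n_i|\langle\nu,\alpha_i^\vee\rangle|$ from $\nu$ to $s_i\nu$ (to $s_\theta\nu$ if $i=0$). By the relation, the total incoming and outgoing weights agree at each vertex. No arrow leaves the set of vertices reachable from $\varpi$, so no arrow enters it. This set is therefore $W$-stable. $\square$

\medskip
Fix a word as in (2.2), and take variables $x_1,\dots,x_m$. Let $A$ be the strictly upper triangular matrix with entries $a(i_k,i_j)$ for $k<j$, and put
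$$\tau_j=\sum_{k<j}a(i_k,i_j)\,x_k .$$

\stat{Definition 3} ([DZ])\textbf{.} The linear map $T_A:\F[[x_1,\dots,x_m]]\to\F$ depends only on the part of degree $m$. It is the identity if $m=0$. For $f$ not involving $x_m$,
$$T_A(f)=0,\qquad T_A(fx_m^r)=T_{A'}(f\tau_m^{r-1})\quad(r\ge1),$$
where $A'$ is $A$ without its last row and column.

\stat{Definition 4.} We form words $\mathbf{b}_i$ and $\mathbf{b}'_i$, each with one marked letter, which we underline. For $i\neq0$ put $\mathbf{b}_i=\mathbf{b}'_i=(\underline{i})$. Write the real affine root $p\delta-\theta$ as $s_{k_1}\cdots s_{k_r}(\alpha_k)$, and put
$$\mathbf{b}_0=(k_1,\dots,k_r,\underline{k},k_r,\dots,k_1).$$
Form $\mathbf{b}'_0$ in the same way from the root $\theta$. Concatenate these blocks to a word
$$\mathbf{h}=(h_1,\dots,h_L)=\mathbf{b}_{i_1}\cdots\mathbf{b}_{i_m}\,\mathbf{b}'_{i_m}\cdots\mathbf{b}'_{i_1}.$$
To each position $k$ attach a polynomial $y_k$ in $x_1,\dots,x_m$, of degree at most one:

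\begin{quote}
1) at the marked letter of $\mathbf{b}_{i_j}$, let $y_k=x_j$;

2) at the marked letter of $\mathbf{b}'_{i_j}$, let $y_k=x_j$ if $i_j=0$ and $y_k=-x_j$ otherwise;

3) at an unmarked letter, let $y_k=\varepsilon_{h_k}+\sum_{l<k}a(h_l,h_k)\,y_l$, where $\varepsilon_0=1$ and $\varepsilon_i=0$ for $i\neq 0$.
\end{quote}

For $K=\{k_1<\dots<k_r\}\subseteq[1,L]$ write $N_K=N_{h_{k_1}}\cdots N_{h_{k_r}}$. The answer to Problem B is the following.

\stat{Theorem 1.} \textsl{For every prime $p$, all $u,v,w\in W/W_P$ and all $d\in H_2(X)$,}
$$c_{u,v}^{w,d}\equiv T_A\Bigg[\prod_{j=1}^m\frac{1}{1-\tau_j^{\,p-1}}
\sum_{\substack{K\subseteq[1,L]\\ N_K\sigma_v=q^{d-pe}\sigma_w}}\ \prod_{k\in K}(-y_k)\Bigg]\mod p .$$
\textsl{Equivalently, with $T_A$ applied to each matrix entry,}
\begin{equation}\tag{2.3}
\QS_{\sigma_u}\big|_{\hbar=1}=q^{pe}\,T_A\Bigg[\frac{(1-y_1N_{h_1})\cdots(1-y_LN_{h_L})}{(1-\tau_1^{\,p-1})\cdots(1-\tau_m^{\,p-1})}\Bigg].
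\end{equation}

By (1.2), the case $d=0$, $v=\id$ gives the numbers computed in [DZ]. The expression differs from theirs, since our word depends on $u$ and theirs on $w$.

\medskip
For the second theorem we read (2.1) in $(T\times\mu)$-equivariant cohomology. Since $G$ is adjoint, the even cohomology of a point is
$$R=R_0[\hbar],\qquad R_0=\F[\alpha_1,\dots,\alpha_n].$$
Every root is primitive in the root lattice, so it is nonzero in $R_0$, even when $p=2$. Setting $\alpha_1=\dots=\alpha_n=0$ recovers (1.1). We identify $\delta$ with $\hbar$, so that $W_{\mathrm{af}}$ acts on $R$.

Let $M$ be the free $R$-module on the symbols $q^d\sigma_w$, and extend the $N_i$ to $M$ by $R$-linearity. By Lemma 2 below, the rule
\begin{equation}\tag{2.4}
s_i(f\,q^d\sigma_w)=s_i(f)\,(1-\alpha_iN_i)\,q^d\sigma_w\qquad(f\in R)
\end{equation}
defines an action of $W_{\mathrm{af}}$ on $M$, and hence on the $R_0$-module $M_0=M/\hbar M$.

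Let $\varphi:R_0\to R$ be the ring map with $\varphi(\alpha)=\alpha^p-\hbar^{p-1}\alpha$ for every linear form $\alpha$. Each $\QS_{\sigma_u}$ extends to an endomorphism of $M$ that commutes with $R$ and with the $q^d$. Define $\QS_b$ for $b\in M_0$ by additivity and the usual rule
$$\QS_{fq^d\sigma_u}=\varphi(f)\,q^{pd}\,\QS_{\sigma_u}\qquad(f\in R_0).$$

\stat{Theorem 2.} \textsl{For all $\lambda\in Q^\vee$ and $b\in M_0$,}
$$\QS_{t_\lambda b}=\QS_b\circ t_{p\lambda}.$$
\textsl{In particular, $\QS_{t_\lambda 1}=t_{p\lambda}$.}

\heading{3. Preliminaries on the affine Weyl group and parabolic bundles}

We begin with two algebraic lemmas. The first is a form of Peterson's action.

\stat{Lemma 2.} \textsl{Formula (2.4) defines an action of $W_{\mathrm{af}}$. For any word $(h_1,\dots,h_r)$, reduced or not,}
\begin{equation}\tag{3.1}
s_{h_1}\cdots s_{h_r}\,\sigma_v=(1-\gamma_1N_{h_1})\cdots(1-\gamma_rN_{h_r})\,\sigma_v ,
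\end{equation}
\textsl{where}
\begin{equation}\tag{3.2}
\gamma_k=s_{h_1}\cdots s_{h_{k-1}}(\alpha_{h_k})=\alpha_{h_k}+\sum_{l<k}a(h_l,h_k)\,\gamma_l .
\end{equation}

\textbf{Proof.} Identify the symbol $q^d\sigma_w$ with the coset of $wt_d$ in $W_{\mathrm{af}}/(Q_P^\vee\rtimes W_P)$. Then $N_i$ either multiplies a coset on the left by $s_i$ or kills it, and $N_i^2=0$.

Let $\eta=s_{k_1}\cdots s_{k_r}$ be reduced. The product $N_{k_1}\cdots N_{k_r}$ multiplies the coset of $wt_d$ by $\eta$ if $\langle w\varpi,\gamma^\vee\rangle<0$ for each of the roots $\gamma=s_{k_r}\cdots s_{k_{j+1}}(\alpha_{k_j})$, and kills it otherwise. Here $\gamma^\vee$ is the coroot of $\gamma$ mod $\delta$. These $\gamma$ are the inversions of $\eta$, so the product depends only on $\eta$. Thus the $N_i$ satisfy the braid relations.

The nil-Hecke ring of [KK] is $\mathbb{A}=\mathbb{Z}[\alpha_0,\dots,\alpha_n]\otimes\mathbb{A}_0$. Its subring $\mathbb{A}_0$ is generated by the elements $\partial_i=\alpha_i^{-1}(1-s_i)$, subject only to $\partial_i^2=0$ and the braid relations. So $\partial_i\mapsto N_i$ makes the $\mathbb{Z}$-span $V$ of the symbols an $\mathbb{A}_0$-module. On $\mathbb{A}\otimes_{\mathbb{A}_0}V$ the element $s_i=1-\alpha_i\partial_i$ acts by (2.4), and the reduction of this module mod $p$ is $M$.

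For a symbol $a$ and any $\eta\in W_{\mathrm{af}}$, (2.4) gives
\begin{equation}\tag{3.3}
\eta s_i\,a=\eta\,a-\eta(\alpha_i)\,\eta N_ia .
\end{equation}
This implies (3.1) by induction. Formula (3.2) follows from $s_i(\alpha_j)=\alpha_j+a(i,j)\alpha_i$. $\square$

\medskip
The second lemma writes $T_A$ as a localization sum. Put $\bar\alpha_0=-\theta$, $\bar\alpha_i=\alpha_i$ for $i\ne0$, and $\tilde\tau_j=\bar\alpha_{i_j}+\tau_j$. For $J\subseteq[1,m]$ let $f\mapsto f(J)$ be the substitution defined recursively by
$$x_j(J)=\tilde\tau_j(J)\ \text{ if } j\in J,\qquad x_j(J)=0\ \text{ if } j\notin J.$$
Let $s_J$ be the ordered product of the $s_{i_j}$ with $j\in J$, and let $\bar s_J$ be its image in $W$. By (3.2) taken mod $\delta$,
\begin{equation}\tag{3.4}
\tilde\tau_j(J)=\bar s_{J\cap[1,j-1]}(\bar\alpha_{i_j}).
\end{equation}
This is a root, so it is nonzero in $R_0$.

\stat{Lemma 3.} \textsl{For $f\in\F[[\alpha_1,\dots,\alpha_n,x_1,\dots,x_m]]$, the sum}
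$$\sum_{J\subseteq[1,m]}\frac{(-1)^{m-|J|}f(J)}{\tilde\tau_1(J)\cdots\tilde\tau_m(J)}$$
\textsl{lies in $\F[[\alpha_1,\dots,\alpha_n]]$, and its constant term is $T_A(f|_{\alpha_1=\dots=\alpha_n=0})$.}

\textbf{Proof.} Combine the terms for $J$ and $J\cup\{m\}$, where $m\notin J$. We get the corresponding sum in $m-1$ variables for the power series
$$\big(f|_{x_m=\tilde\tau_m}-f|_{x_m=0}\big)/\tilde\tau_m .$$
This operation kills the terms free of $x_m$, and replaces $x_m^r$ by $\tilde\tau_m^{\,r-1}$ for $r\geq1$. At $\alpha_1=\dots=\alpha_n=0$ it is the recursion of Definition 3. Induction on $m$ finishes the proof. $\square$

\medskip
We turn to geometry. Let $\B$ be the stack of $G$-bundles $E$ on $C$ with a \textsl{flag}, that is, a reduction of the fibre to $B^-$, at each point of $S$. It is a smooth algebraic stack with an action of $\mu$. The flag at $s$ divides the fibre of $E/P$ at $s$ into cells $\Omega_w$. A section $f$ of $E/P$ therefore has a \textsl{position} in $W/W_P$ at each $s\in S$. Such a section is a reduction of $E$ to a $P$-bundle $E_P$. We say that $f$ has degree $d$ if $\deg(E_P\times^P\chi)=-\langle\chi,d\rangle$ for all characters $\chi$ of $P$. For trivial $E$ this is the usual degree of a map $C\to X$.

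Let $\M_d(v,u,w)$ be the stack of pairs $(E,f)$, with $E\in\B$, such that $f$ has degree $d$, position $v$ at $0$, position $u$ at every point of $\mu$, and position $w$ at $\infty$. The stack of $P$-bundles of degree $d$ is smooth. Given $E_P$, each flag varies in one $P$-orbit of $G/B^-$. By Riemann--Roch, $\M_d(v,u,w)$ is thus smooth of pure dimension
$$\dim\B+\dim X+\langle c_1(X),d\rangle-l(v)-pl(u)-l(w).$$
Its map to $\B$ is $\mu$-equivariant, representable and of finite type, by the theory of the Hilbert scheme. So we have a class
$$\kappa_d(v,u,w)=[\M_d(v,u,w)\to\B]\in H^{\mathrm{even}}([\B/\mu];\F).$$
Only its restrictions to quasi-compact open substacks will be needed. These substacks are quotients of smooth schemes by linear groups, as one sees by adding a level structure at $0$. So the formalism is that of equivariant cycle classes [EG]. The class $[f]$ commutes with smooth base change and with proper direct image, and it does not change when the source of $f$ is replaced by a dense open part.

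Fix $w$. For two symbols define the formal sum
$$\kappa(q^{d'}\sigma_v,\,q^{d''}\sigma_u)=q^{d'+pd''}\sum_dq^d\,\kappa_d(v,u,w).$$

Choose the local parameters
\begin{equation}\tag{3.5}
z_0=z,\qquad z_s=1-z^{-p}\quad(s\in\mu).
\end{equation}
At one of these points put $\mathcal{O}=\mathbb{C}[[z_s]]$ and $\mathcal{K}=\mathbb{C}((z_s))$. Let $I\subset G(\mathcal{O})$ be the preimage of $B^-$, and put $Fl_s=G(\mathcal{K})/I$. Represent $t_\lambda$ by $\lambda(z_s)$. Attach to the affine root $\alpha+k\delta$ the subgroup $U_{\alpha+k\delta}=U_\alpha(\mathbb{C}z_s^{-k})$. For $0\le i\le n$, the group $P_i=I\cup Is_iI$ satisfies
\begin{equation}\tag{3.6}
\mathbb{P}^1\cong P_i/I=U_{\alpha_i}I/I\ \sqcup\ \{s_iI\}=\{I\}\ \sqcup\ U_{-\alpha_i}s_iI/I .
\end{equation}

A trivialization of $E$ over $\mathcal{O}$ that respects the flag is unique up to $I$. Changing it by an element of $P_i$ and regluing gives a projective line of \textsl{modifications} $E'$ of $E$ at $s$. The line of modifications of any such $E'$ is the same line.

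Let $\mathcal{H}_i^0$ be the stack of pairs consisting of $E$ and such a modification $E'$ at $0$. Let $\mathcal{H}_i^\mu$ be the analogous stack with independent modifications at all points of $\mu$. The two projections $\pr_1,\pr_2$ to $\B$ are $\mu$-equivariant bundles with fibre $(\mathbb{P}^1)^r$, where $r=1$ for $\mathcal{H}_i^0$ and $r=p$ for $\mathcal{H}_i^\mu$. Denote the operators $\pr_{2*}\pr_1^*$ by $D_i^0$ and $D_i^\mu$.

\stat{Lemma 4.} \textsl{For all symbols $a,b$ and $0\le i\le n$,}
$$D_i^0\,\kappa(a,b)=\kappa(N_ia,b),\qquad D_i^\mu\,\kappa(a,b)=\kappa(a,N_ib).$$

\textbf{Proof.} Let $\M$ be one of the stacks above, of degree $d$. In this proof $v$ denotes the prescribed position at the $r$ points being modified. The operator sends $[\M\to\B]$ to $[\mathfrak{N}\to\B]$, where $\mathfrak{N}$ is the stack of triples $(E,f,E')$ with $(E,f)\in\M$, mapped to $E'$.

Since $X$ is proper, $f$ determines a section $f'$ of $E'/P$. We compute its position and degree one point at a time. The group $I$ is transitive on the $\mathcal{O}$-points of $X$ centred in $\Omega_v$. So we may trivialize $E$ over $\mathcal{O}$ in such a way that $f$ is the constant $vP$. Let $E'$ be given by $h\in P_i$, and write
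$$h^{-1}v=g\pi,\qquad g\in G(\mathcal{O}),\quad\pi\in P(\mathcal{K}).$$
The position of $f'$ is the cell containing $g(0)P$. The new $P$-bundle has the local section $hg=v\pi^{-1}$, so $\langle\chi,d\rangle$ changes by $-\mathrm{ord}\,\chi(\pi)$. Put $\nu=\langle v\varpi,\alpha_i^\vee\rangle$. Then $v^{-1}U_{\alpha_i}v\subset P(\mathcal{K})$ if $\nu\ge0$, and $v^{-1}U_{-\alpha_i}v\subset P(\mathcal{K})$ if $\nu\le0$. All characters of $P$ are trivial on these subgroups. With (3.6) this gives three facts.

\begin{quote}
(a) If $\nu\ge0$ and $h\in U_{\alpha_i}$, the position and the degree are unchanged.

(b) Let $h=s_i$. If $i\ne0$, the position becomes $v'=s_iv$ and the degree is unchanged. If $i=0$, the position becomes $v'=s_\theta v$ and the degree increases by $v^{-1}\theta^\vee$, because $s_0v=s_\theta v\,t_{-v^{-1}\theta^\vee}$.

(c) If $\nu<0$, every $h\notin I$ has the same effect as $s_i$.
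\end{quote}

Suppose $\nu\ge0$. By (a), every nonempty fibre of $\mathfrak{N}\to\B$ is infinite. Hence $[\mathfrak{N}\to\B]=0$, as required.

Suppose $\nu<0$. Let $\M'$ be defined like $\M$, but with position $v'$ at the $r$ points, and with degree $d$ if $i\neq 0$ and $d+r\,v^{-1}\theta^\vee$ if $i=0$. Let $\mathfrak{N}^\circ\subset\mathfrak{N}$ be the dense open part where all $r$ modifications are nontrivial. By (c), $(E',f')\in\M'$ on $\mathfrak{N}^\circ$.

Conversely, take $(E',f')\in\M'$. Since $\langle v'\varpi,\alpha_i^\vee\rangle>0$, (a) and (b) show that each of the $r$ lines contains exactly one modification with position $v$. Together these modifications restore the degree $d$. Thus $(E,f,E')\mapsto(E',f')$ is a bijection between the fibres of $\mathfrak{N}^\circ$ and of $\M'$ over each point of $\B$. Its graph is constructible, so the two stacks have the same dimension. By the definition of the cycle, $[\mathfrak{N}\to\B]=[\M'\to\B]$.

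Now sum over $d$. For $i=0$ the change of degree produces the factor $q^{-rv^{-1}\theta^\vee}$. This is the factor required by Definition 2 and the definition of $\kappa$. $\square$

\medskip
Modifying the trivial bundle with its standard flags gives a map
$$Fl_0\times\prod_{s\in\mu}Fl_s\longrightarrow\B,$$
which is $T$-invariant and $\mu$-equivariant. The function $1-z^{-p}$ is $\mu$-invariant, so in the parameters (3.5) the group $\mu$ just permutes the last $p$ factors. For $\eta,\eta'\in W_{\mathrm{af}}$, the point $(\eta,\eta',\dots,\eta')$ is therefore fixed by $T\times\mu$. It defines a $(T\times\mu)$-equivariant object $E(\eta,\eta')$ of $\B$. Restricting $\kappa(a,b)$ to this object gives a formal sum $\kappa_{\eta,\eta'}(a,b)$ with coefficients in $R$. The next lemma is the main point of this section.

\stat{Lemma 5.} \textsl{For all symbols $a,b$ and all $\eta,\eta'\in W_{\mathrm{af}}$,}
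$$\kappa_{\eta,\eta'}(a,b)=\int_X\QS_{\eta'b}(\eta\,a)\,\sigma_w ,$$
\textsl{where $\eta\,a\in M$ and $\eta'b\in M_0$.}

\textbf{Proof.} First let $\eta=\eta'=\id$. Since $H^1(C,\mathcal{O}_C)=0$, the trivial bundles form an open substack $[(G/B^-)^S/G]$ of $\B$. Write $w_s$ for the position prescribed at $s$. Over $(G/B^-)^S$, the stack $\M_d(v,u,w)$ becomes the variety of pairs $(f,(g_sB^-))$ with $f\in\mathrm{Mor}_d$ and $f(s)\in g_s\Omega_{w_s}$. Put
$$Y=\{((\xi_s),(g_sB^-)) : \xi_s\in g_sX^{w_s}\text{ for all }s\}\subset X^S\times(G/B^-)^S .$$
Both projections of $Y$ are fibre bundles, by homogeneity. Flatness of the first shows that $\kappa_d(v,u,w)$ pulls back to $\pr_{2*}(\pr_1^*\Gamma_d\cdot[Y])$. Flatness of the second shows that $[Y]$ restricts over the base point to $[X^v\times(X^u)^p\times X^w]$. So in this case the assertion is (2.1).

Next we compare $\eta$ with $\eta s_i$. The fibre of $\mathcal{H}_i^0$ over $E(\eta,\eta')$ is the line $\eta P_i/I$. Its fixed points $\eta$ and $\eta s_i$ have tangent weights $\eta(\alpha_i)$ and $-\eta(\alpha_i)$, because $\mu$ acts on the function $z^{-1}$ with weight $\hbar$. Integration over this line and Lemma 4 give
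\begin{equation}\tag{3.7}
\kappa_{\eta s_i,\eta'}(a,b)=\kappa_{\eta,\eta'}(a,b)-\eta(\alpha_i)\,\kappa_{\eta,\eta'}(N_ia,b).
\end{equation}

The fibre of $\mathcal{H}_i^\mu$ is $Z^p$, where $Z=\eta'P_i/I$ and $\mu$ permutes the factors cyclically. Let $o=\eta'$ and $o'=\eta's_i$ be the fixed points of $Z$. Let $\beta\in R_0$ be $\eta'(\alpha_i)$ mod $\delta$. In $H_T^2(Z)$ we have $[o]=[o']+\beta$. Steenrod's external $p$-th power is additive modulo transfers [SE], and it sends $\beta$ to $\prod_{j\in\F}(\beta+j\hbar)=\varphi(\beta)$. Hence
$$[(o,\dots,o)]=[(o',\dots,o')]+\varphi(\beta)+\mathrm{tr}(\xi)\quad\text{in } H^{2p}_{T\times\mu}(Z^p;\F)$$
for some $\xi\in H^{2p}_T(Z^p;\F)$, where $\mathrm{tr}$ is the transfer from $T$ to $T\times\mu$.

Multiply this identity by $\pr_1^*\kappa(a,b)$ and integrate over $Z^p$. By the projection formula, the last term contributes a transfer of a class on a point. Such a transfer is zero, because restriction $R\to R_0$ is onto and transfer after restriction is multiplication by $p$. With Lemma 4 we obtain
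\begin{equation}\tag{3.8}
\kappa_{\eta,\eta's_i}(a,b)=\kappa_{\eta,\eta'}(a,b)-\varphi(\beta)\,\kappa_{\eta,\eta'}(a,N_ib).
\end{equation}

By (3.3), the right side of the lemma also satisfies (3.7) and (3.8). Induction on the lengths of $\eta$ and $\eta'$ completes the proof. $\square$

\heading{4. Proof of the Theorems}

\textbf{Proof of Theorem 2.} Consider the gauge transformation
$$g(z)=\lambda(1-z^{-p}).$$
It takes values in $T$, is regular outside $\{0\}\cup\mu$, and equals $1$ at $\infty$. It commutes with the action of $T\times\mu$. At each $s\in\mu$ it equals $\lambda(z_s)$, which represents $t_\lambda$. At $0$ it equals $\lambda(z)^{-p}\lambda(z^p-1)$, which represents $t_{-p\lambda}$ because the second factor lies in $T(\mathcal{O})$. So $g$ gives an equivariant isomorphism
$$E(t_{p\lambda},\id)\cong E(\id,t_\lambda).$$
By Lemma 5, for all symbols $a,b$ and all $w$,
$$\int_X\QS_b(t_{p\lambda}a)\,\sigma_w=\int_X\QS_{t_\lambda b}(a)\,\sigma_w .$$
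Poincar\'e duality gives $\QS_b(t_{p\lambda}a)=\QS_{t_\lambda b}(a)$. Now $t_{p\lambda}$ acts trivially on $R$, and $t_\lambda$ acts trivially on $R/\hbar R$. So the identity extends to all $a\in M$ and $b\in M_0$.

It remains to see that $\QS_1$ is the identity. For $u=\id$, formula (2.1) involves only the direct image of $\Gamma_d$ in $X^{\{0,\infty\}}$. For $d=0$ this is the diagonal. For $d\neq0$ it vanishes, since rescaling $z$ shows that all nonempty fibres of $\mathrm{Mor}_d\to X^{\{0,\infty\}}$ are infinite. $\square$

\stat{Proof of Theorem 1.} In $M_0$, the operator $\bar\alpha_i^{-1}(1-s_i)$ agrees with $N_i$ on each symbol. Substitute this in (2.2) and expand, using (3.4):
$$q^{-e}\sigma_u=\sum_{J\subseteq[1,m]}\frac{(-1)^{|J|}\,s_J1}{\tilde\tau_1(J)\cdots\tilde\tau_m(J)} .$$
Write $s_J=t_{\lambda_J}\bar s_J$. The group $W$ fixes $1$, because $N_i1=0$ for $i\neq0$. Thus $s_J1=t_{\lambda_J}1$. Clear denominators and apply Theorem 2. Since $\varphi$ is nonzero on every root, we get
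\begin{equation}\tag{4.1}
\QS_{\sigma_u}=q^{pe}\sum_{J\subseteq[1,m]}\frac{(-1)^{|J|}\;t_{p\lambda_J}}{\varphi(\tilde\tau_1(J))\cdots\varphi(\tilde\tau_m(J))} .
\end{equation}
This determines the $T$-equivariant operation.

We next compute the matrix of $t_{p\lambda_J}$. Let $F$ be the endomorphism of $W_{\mathrm{af}}$ that fixes $W$ and sends $t_\lambda$ to $t_{p\lambda}$. Then $F(s_0)$ is the reflection in $p\delta-\theta$. So the product of the simple reflections along $\mathbf{b}_i$ is $F(s_i)$, and along $\mathbf{b}'_i$ it is the image of $s_i$ in $W$. If the marked letter of a block is deleted, its product becomes the identity. Let $\mathbf{h}_J$ be obtained from $\mathbf{h}$ by deleting the two marked letters belonging to each $j\notin J$. The product along $\mathbf{h}_J$ is
$$F(s_J)\,\bar s_J^{\,-1}=t_{p\lambda_J}.$$

Define $\tilde y_k\in R[x_1,\dots,x_m]$ by the rules of Definition 4, with $\alpha_{h_k}$ in place of $\varepsilon_{h_k}$. At a deleted position $\tilde y_k(J)=0$. We claim that at every other position $\tilde y_k(J)$ is the root (3.2) of $\mathbf{h}_J$, reduced mod $p$. Note that $F(s_J)$ and $\bar s_J$ act in the same way on $R$. We use induction on $k$.

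\begin{quote}
1) At the marked letter of $\mathbf{b}_{i_j}$, with $j\in J$, the root is $\bar s_{J\cap[1,j-1]}(\bar\alpha_{i_j})$, because $p\delta-\theta\equiv\bar\alpha_0$. By (3.4) this is $x_j(J)$.

2) The blocks preceding $\mathbf{b}'_{i_j}$ act on $R$ as $\bar s_{J\cap[1,j]}$. Let $j\in J$. If $i_j\ne0$, the root at the marked letter is $\bar s_{J\cap[1,j]}(\alpha_{i_j})=-x_j(J)$. If $i_j=0$, it is $\bar s_{J\cap[1,j]}(\theta)=x_j(J)$.

3) At an unmarked letter, the recursion for $\tilde y_k(J)$ is (3.2).
\end{quote}

\noindent This proves the claim. By (3.1), the matrix of $t_{p\lambda_J}$ in the Schubert basis is the ordered product $\prod_k(1-\tilde y_k(J)N_{h_k})$.

Finally put $\hbar=1$. Then $\varphi(\beta)=-\beta(1-\beta^{p-1})$ for each root $\beta$. So the right side of (4.1) is $q^{pe}$ times the sum in Lemma 3, applied to the entries of
$$f=\frac{(1-\tilde y_1N_{h_1})\cdots(1-\tilde y_LN_{h_L})}{(1-\tilde\tau_1^{\,p-1})\cdots(1-\tilde\tau_m^{\,p-1})} .$$
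At $\alpha_1=\dots=\alpha_n=0$ we have $\alpha_0=1$, $\tilde y_k=y_k$ and $\tilde\tau_j=\tau_j$. Lemma 3 now gives (2.3), and expanding the numerator gives the formula for $c_{u,v}^{w,d}$. $\square$

\heading{5. Applications}

Theorem 1 needs no Gromov--Witten invariants as input. The word (2.2) is found by a search in the finite graph of Lemma 1, and the rest is read from the affine Cartan matrix. The powers of $\hbar$ are restored by (1.1).

The class $u=s_\theta W_P$ can be treated by hand. Here $m=1$, $i_1=0$ and $e=\theta^\vee$, and $T_A$ takes the coefficient of $x=x_1$.

\stat{Example 1.} Let $X=\mathbb{P}^1$ and $p=3$, and let $\sigma$ be the point class. Then $N_01=q^{-1}\sigma$ and $N_1\sigma=1$. Mod $3$,
$$\mathbf{h}=(0,1,\underline{0},1,0,\underline{1}),\qquad (y_k)=(1,\,-1,\,x,\,1-x,\,-1-x,\,x).$$
Formula (2.3) gives
$$\QS_\sigma(1)=\hbar q+(q-\hbar^2)\sigma,\qquad\QS_\sigma(\sigma)=q^2-\hbar q\sigma ,$$
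in agreement with the computation for the sphere in [SW].

\stat{Example 2.} Let $X$ be the three-dimensional quadric, of type $C_2$ with $\alpha_2$ long, and let $p=2$. The Schubert classes are $1$, the hyperplane $H$, the line $\ell$ and the point $pt$. Since $H^2=2\ell$, the class $\ell$ is not generated by divisors mod $2$. The nonzero values of the $N_i$ are
$$N_01=q^{-1}\ell,\quad N_0H=q^{-1}pt,\quad N_1\ell=H,\quad N_2H=1,\quad N_2\,pt=\ell .$$
Mod $2$ we have
$$\mathbf{h}=(0,1,\underline{2},1,0,1,\underline{2},1),\qquad(y_k)=(1,\,1,\,x,\,1+x,\,1,\,x,\,x,\,0).$$
The result is the following table.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$a$ & $\QS_\ell(a)$\\ \hline
$1$ & $\hbar^2\ell+\hbar\,pt+q(\hbar+H)$\\ \hline
$H$ & $\hbar^2pt+\hbar qH$\\ \hline
$\ell$ & $\hbar q\ell+q\,pt+q^2$\\ \hline
$pt$ & $\hbar q\,pt+q^2H$\\ \hline
\end{tabular}
\end{center}

\noindent At $q=0$ the first row gives the classical relation $Sq^2\ell=pt$.

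\stat{Example 3.} Let $X=G_2/B$, with $\alpha_1$ short, and let $p=2$. Write $q_i=q^{\alpha_i^\vee}$, $\sigma_{12}=\sigma_{s_1s_2}$, $N_{12}=N_1N_2$, and so on. The class of $s_\theta$ is $b=\sigma_{21212}$. It is not a polynomial in divisors mod $2$. Otherwise the point class $\sigma_1b$ would be one too, whereas $2$ is a torsion prime of $G_2$. Mod $2$ we have
$$\mathbf{h}=(0,2,1,\underline{2},1,2,0,2,1,\underline{2},1,2),$$
$$(y_k)=(1,\,1,\,1,\,x,\,1+x,\,1+x,\,1,\,x,\,x,\,x,\,0,\,0).$$
Using $N_i^2=0$ and $N_0N_1=N_1N_0$, formula (2.3) reduces to
$$\QS_b\big|_{\hbar=1}=q_1^2q_2^4\,(1+N_0)(N_{121}+N_{212}+N_{1212}+N_{2121}+N_{21212})(1+N_0).$$
For instance,
\begin{align*}
\QS_b(1)&=\hbar^5b+q_2(\hbar^4\sigma_{2121}+\hbar^3\sigma_{12121})+q_1q_2^2(\hbar^4+\hbar^3\sigma_2+\hbar^2\sigma_{12}),\\
\QS_b(\sigma_{121})&=\hbar^4q_1q_2\,b+q_1q_2^2(\hbar^3\sigma_{2121}+\hbar^2b)+q_1^2q_2^3(\hbar^3+\hbar^2\sigma_2)+\hbar\,q_1^2q_2^4 .
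\end{align*}
The last term has degree divisible by $p$ and belongs to a class not generated by divisors. It therefore lies outside the range of both general results recalled in Section 1. It also vanishes at $\hbar=0$, so it is not a coefficient of a quantum product.

\heading{References}

\begingroup\small\parindent0pt\parskip3pt

[AK] T. Akasaka and M. Kashiwara, Finite-dimensional representations of quantum affine algebras, Publ. RIMS 33 (1997), 839--867.

[AW] S. Agnihotri and C. Woodward, Eigenvalues of products of unitary matrices and quantum Schubert calculus, Math. Res. Lett. 5 (1998), 817--836.

[BC] A. Beliakova and B. Cooper, Steenrod structures on categorified quantum groups, Fund. Math. 241 (2018), 179--207.

[BK] P. Belkale and J. Kiers, Vertices in multiplicative eigenvalue problem for arbitrary groups, preprint, 2023.

[BL] S. Bai and J. H. Lee, 3D mirror symmetry in positive characteristic, arXiv:2503.23590.

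[DZ] H. Duan and X. Zhao, A unified formula for Steenrod operations in flag manifolds, Compos. Math. 143 (2007), 257--270; arXiv:math/0306250.

[EG] D. Edidin and W. Graham, Equivariant intersection theory, Invent. Math. 131 (1998), 595--634.

[F] K. Fukaya, Morse homotopy and its quantization, in Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 409--440.

[GMP] E. Gonz\'alez, C. Y. Mak and D. Pomerleano, Affine nil-Hecke algebras and quantum cohomology, Adv. Math. 415 (2023).

[GPS] S. Garibaldi, V. Petrov and N. Semenov, Shells of twisted flag varieties and the Rost invariant, arXiv:1012.2451.

[KK] B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$, Adv. Math. 62 (1986), 187--237.

[Le] J. H. Lee, Quantum Steenrod operations of symplectic resolutions, arXiv:2312.02100.

[Lo] G. Lonergan, Steenrod operators, the Coulomb branch and the Frobenius twist, Compos. Math. 157 (2021).

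[LS] T. Lam and M. Shimozono, Quantum cohomology of $G/P$ and homology of affine Grassmannian, Acta Math. 204 (2010), 49--90.

[PS] D. Pomerleano and P. Seidel, The quantum connection and its mod $p$ reduction, arXiv:2606.28256.

[R] S. Rezchikov, The $p$-curvature of the quantum connection, arXiv:2612.31338.

[SE] N. E. Steenrod and D. B. A. Epstein, Cohomology Operations, Princeton Univ. Press, 1962.

[SW] P. Seidel and N. Wilkins, Covariant constancy of quantum Steenrod operations, arXiv:2102.06432.

[TW] C. Teleman and C. Woodward, Parabolic bundles, products of conjugacy classes, and quantum cohomology, arXiv:math/0012241.

[W] N. Wilkins, A construction of the quantum Steenrod squares and their algebraic relations, Geom. Topol. 24 (2020), 885--970.

[Z] K. Zainoulline, Localized operations on $T$-equivariant oriented cohomology of projective homogeneous varieties, arXiv:2001.00498.

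\endgroup

\end{document}
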